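# An elementary proof of the dynamical Mordell–Lang theorem of Benedetto, Ghioca, Kurlberg and Tucker

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the dynamical Mordell–Lang theorem for curves in $(\mathbb P^1)^g$ under the diagonal action of a rational function whose superattracting periodic points are all exceptional. A compactness argument gives a prime at which two orbits meet. One binomial formula then interpolates both orbits, whether their common residue class is attracting or indifferent. The proof uses no Diophantine approximation, heights, density theorem or linearization.

## 1. Introduction

Write $\varphi^n$ for the $n$-th iterate of a rational function $\varphi$, and let $\mathbb N=\{0,1,2,\dots\}$. A periodic point is *superattracting* if its cycle contains a critical point. A point is *exceptional* if its backward orbit is finite. We prove the main theorem of Benedetto, Ghioca, Kurlberg and Tucker [2, Theorem 1.3].

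**Theorem.** *Let $\varphi\in\overline{\mathbb Q}(z)$ have no superattracting periodic points other than exceptional points. Let $\Phi=(\varphi,\dots,\varphi)$ act on $(\mathbb P^1)^g$, let $C\subset(\mathbb P^1)^g$ be a curve over $\overline{\mathbb Q}$, and let $O$ be the $\Phi$-orbit of a point $\alpha\in(\mathbb P^1)^g(\overline{\mathbb Q})$. Then $C\cap O$ is a finite union of sets $\{\Phi^{nk+\ell}(\alpha):n\ge0\}$ with $k,\ell\in\mathbb N$.*

### Previous proofs

The proof in [2] reduces to $g=2$ by induction. It uses intersection multiplicities and Siegel's theorem to find a prime at which the two coordinate orbits meet. It then applies Rivera-Letelier's theory [11] if the common residue cycle is indifferent, and a theorem of Ghioca and Tucker [8], based on linearization, if it is attracting. Polynomials need a separate integrality argument. Maps of degree one and power maps are handled by further theorems [1, 6, 8].

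The journal version [3] has an appendix by Zannier. As I recall that version, it obtains the prime from Silverman's theorem on integral points in orbits [12], and the appendix gives a more elementary alternative. I therefore treat an elementary choice of prime as known. Poonen [10] later gave a very short proof of interpolation in the indifferent case.

Stronger results are now available. Xie [13] treats curves under arbitrary products of polynomials, and Xie, Yang and Zheng [14] treat product maps of $\mathbb A^1\times\mathbb P^1$. Both use Diophantine approximation. A recent preprint of Y. Zhang [15], extending the method of [4], treats all subvarieties and all products of rational maps over $\mathbb C$. It uses the structure of tame local Galois groups and the Chebotarev density theorem to find a prime at which Poonen's result applies.

### What is new

The contribution is the proof. We keep the idea from [2] of making two orbits meet modulo a prime, and simplify the argument in two ways.

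1. **One formula replaces the two local theories.** After a short normalization, identity (3) below interpolates the iterates in both the indifferent and the attracting case. It is Poonen's argument with Gaussian binomial coefficients in place of ordinary ones; such expansions were studied by Conrad [5]. The existence of the interpolation is known in each case, but I have not seen this common proof.

2. **All maps $\varphi$ are treated alike.** The arithmetic input, Lemma 1, concerns two arbitrary infinite sets and involves neither $\varphi$ nor $C$. Polynomials, power maps and maps of degree one need no separate argument, and there is no induction on $g$.

I claim no priority for Lemma 1. It is an instance of Runge's method, and a version for integers goes back to Erdős and Turán [7].

Even if the earlier proof is given an elementary choice of prime and Poonen's lemma, the present proof removes its linearization theorem and its special cases. Compared with [15], which reaches a much stronger conclusion, it needs neither ramification theory nor Chebotarev's theorem.

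Sections 2–4 contain the complete proof, using only basic facts about number fields, local fields and dimension. Section 5 is a supplement showing that the same proof works over $\mathbb C$.

**Notation.** A *$p$-adic field* is a finite extension $L$ of $\mathbb Q_p$. Its ring of integers is $\mathfrak o$, with maximal ideal $\mathfrak m=\pi\mathfrak o$. A bar denotes reduction modulo $\mathfrak m$.

## 2. Two infinite sets meet modulo a prime

**Lemma 1.** *Let $K$ be a number field, let $\Gamma\subset K$ be finite, and let $X,Y\subset K$ be infinite. There is an embedding of $K$ in a $p$-adic field such that $\Gamma\subset\mathfrak o$ and $|x-y|<1$ for some $x\in X$, $y\in Y$.*

*Proof.* Let $S$ be the finite set consisting of the archimedean places and the places where some element of $\Gamma$ is not integral. By compactness, there is a sequence of distinct $x_n\in X$ that converges in $\mathbb P^1(K_v)$ for every $v\in S$. Choose $y\in Y$ different from these finitely many limits.

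For large $n$, the numbers $1/(x_n-y)$ are distinct and bounded at every $v\in S$. A set of $S$-integers bounded at every $v\in S$ is finite, since its elements have a common denominator and bounded conjugates. Hence $|1/(x_n-y)|_v>1$ for some $n$ and some $v\notin S$. Embed $K$ in $K_v$. ∎

## 3. A binomial formula for iterates

Let $L$ be a $p$-adic field, and let $L\langle t\rangle$ be the ring of power series whose coefficients tend to $0$. It is complete for the norm given by the largest absolute value of a coefficient.

We use Strassman's theorem: *a nonzero $H\in L\langle t\rangle$ has finitely many zeros in $\mathfrak o$.* To see this, scale $H$ to have norm $1$. Then $\bar H$ is a nonzero polynomial, and dividing out a zero of $H$ in $\mathfrak o$ lowers the degree of $\bar H$ by one.

**Lemma 2.** *Let $f\in\mathfrak o[[z]]$ with $f(0)\in\mathfrak m$. Suppose that no $c\in\mathfrak m$ satisfies both $f(c)=c$ and $f'(c)=0$. Then there are integers $k\ge1$, $r\ge0$ and distinct $t_0,t_1,\ldots\in\mathfrak o$ with the following property. For every $u\in\mathfrak m$ there is $H\in L\langle t\rangle$ such that*
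$$f^{kn+r}(u)=H(t_n)\qquad(n\ge0).$$

It is essential that the nodes $t_n$ do not depend on $u$.

*Proof.* Put $A=\mathfrak o[[z]]$, and let $T$ be the $\mathfrak o$-algebra endomorphism $h\mapsto h\circ f$ of $A$.

*Normalization.* We may replace $f$ by an iterate, replace $u$ by $f^r(u)$, and make an affine change of coordinate, provided these choices do not depend on $u$. We use this freedom to find an ideal $I\subset A$ and a scalar $\lambda$, with $\lambda=1$ or $0<|\lambda|<1$, such that
$$f-z\in I,\qquad (T-\lambda)I\subset\lambda I^2,\qquad h(u)\in p^2\mathfrak o\ \text{ for all }h\in I. \tag{1}$$

Suppose $|f'(0)|=1$. Take $I=(\pi,z)^\nu$, where $\mathfrak m^\nu=p^2\mathfrak o$. The series $f$ is a compositionally invertible series followed by a translation by $f(0)$, so $T$ is an automorphism of the local ring $A$. Some power $T^k$ is therefore the identity on the finite ring $A/I^2$. Replace $f$ by $f^k$. Then (1) holds with $\lambda=1$.

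Suppose $|f'(0)|<1$. Then $|f(u)-f(w)|\le|\pi|\,|u-w|$ on $\mathfrak m$, so the iterates of $f$ converge uniformly to a fixed point $c\in\mathfrak m$. Put $\lambda=f'(c)$, so that $0<|\lambda|<1$. Choose $r$ with $f^r(\mathfrak m)\subset c+\lambda p^2\mathfrak o$. Replace $u$ by $(f^r(u)-c)/\lambda\in p^2\mathfrak o$, and replace $f$ by
$$\frac{f(c+\lambda z)-c}{\lambda}\in\lambda(z+z^2A).$$
Then (1) holds with $I=zA$.

*The formula.* By (1), $Th\in\lambda(h+I^2)$ for $h\in I$. Taking products and sums gives $Th\in\lambda^j(h+I^{j+1})$ for $h\in I^j$ and $j\ge1$. Starting from $h_0=z$ and $h_1=f-z$, we can therefore define $h_j\in I^j$ by
$$Th_j=\lambda^j(h_j+h_{j+1})\qquad(j\ge0). \tag{2}$$

Put $t_0=0$ and $t_{n+1}=\lambda t_n+1$. The numbers $t_n=1+\lambda+\dots+\lambda^{n-1}$ are distinct. Define
$$B_0(t)=1,\qquad B_j(t)=\frac{(t-t_0)\cdots(t-t_{j-1})}{t_1\cdots t_j}.$$
Since $\lambda t+1-t_{i+1}=\lambda(t-t_i)$, these polynomials satisfy Pascal's rule: for $j\ge1$,
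$$B_j(\lambda t+1)=\lambda^{j-1}B_{j-1}(t)\,\frac{\lambda t+1}{t_j}=\lambda^{j-1}B_{j-1}(t)+\lambda^jB_j(t).$$
It follows by induction on $n$ that
$$f^n(z)=\sum_{j\ge0}B_j(t_n)\,h_j(z), \tag{3}$$
where the terms with $j>n$ vanish. Indeed, the case $n=0$ reads $z=h_0$. For the inductive step, apply $T$ and use (2) and Pascal's rule.

By (1), $|h_j(u)|\le|p|^{2j}$. The denominator $t_1\cdots t_j$ is either $j!$ or a unit, so its absolute value is at least $|p|^j$. Thus $h_j(u)B_j(t)$ has norm at most $|p|^j$, and $H=\sum_jh_j(u)B_j$ converges in $L\langle t\rangle$. By (3), $H(t_n)=f^n(u)$. ∎

## 4. Proof of the theorem

We may assume that $\varphi$ is nonconstant, since otherwise $O$ is finite.

**Proposition 3.** *Let $\varphi$ be as in the Theorem and let $x,y\in\mathbb P^1(\overline{\mathbb Q})$. Put $x_n=\varphi^n(x)$ and $y_n=\varphi^n(y)$. Call a set $N\subset\mathbb N$ thin if $\{(x_n,y_n):n\in N\}$ is not Zariski dense in $\mathbb P^1\times\mathbb P^1$. If some infinite set is thin, then $\mathbb N$ is thin.*

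*Proof.* Thinness is unaffected by changes of coordinate and by extension of the ground field. Subsets and finite unions of thin sets are thin. For any $a,b\in\mathbb N$, the map $\varphi^a\times\varphi^b$ is finite and surjective, so
$$N\text{ is thin}\iff\{(x_{n+a},y_{n+b}):n\in N\}\text{ is not Zariski dense}. \tag{4}$$
In particular, translates of thin sets are thin.

We may assume that $x$ and $y$ have infinite orbits, as otherwise $\mathbb N$ is clearly thin. Move a fixed point of $\varphi$ to $\infty$. Then neither orbit contains $\infty$.

Let $E$ be the union of the backward orbits of the superattracting periodic points. There are finitely many critical points, so $E$ is finite by hypothesis. Clearly $\varphi^{-1}(E)\subset E$.

*Step 1: choose the prime.* Let $K$ be a number field over which $\varphi$, $x$, $y$ and all points of $E$ are defined. Write $\varphi=[F:G]$ with coprime forms $F,G$ over $K$. Let $\Gamma$ consist of the coefficients of $F$ and $G$, the inverse of their resultant, the number $x$, and the numbers $1/(x-e)$ for $e\in E\setminus\{\infty\}$.

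Apply Lemma 1 to the two orbits. We obtain a $p$-adic field $L\supset K$ in which $\varphi$ has good reduction, $\bar x\notin\bar E$, and $\bar x_a=\bar y_b$ for some $a,b$. Here good reduction means that $\bar F$ and $\bar G$ have no common zero. It implies $\overline{\varphi(w)}=\bar\varphi(\bar w)$ for all $w\in\mathbb P^1(L)$.

No $\bar x_n$ lies in $\bar E$. To see this, write $e\in E$ as $[e_0:e_1]$ with coprime $e_0,e_1\in\mathfrak o$. The form $e_1F-e_0G$ has nonzero reduction, and all its zeros lie in $E$. By Gauss's lemma it is a product of primitive linear forms, each vanishing at a point of $E$. Hence $\bar\varphi^{-1}(\bar E)\subset\bar E$, and the claim follows from $\bar x\notin\bar E$.

*Step 2: interpolate.* The residue field is finite. After increasing $a$ and $b$ by the same amount, we may therefore assume that $\bar x_a=\bar y_b$ is periodic under $\bar\varphi$, say of period $m$. Move this point to $0$ by a change of coordinate in $\mathrm{GL}_2(\mathfrak o)$. Now $x_a,y_b\in\mathfrak m$.

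The map $f=\varphi^m$ has good reduction and $\bar f(0)=0$. It is thus a quotient of polynomials over $\mathfrak o$ whose denominator has unit constant term. So $f\in\mathfrak o[[z]]$ and $f(0)\in\mathfrak m$. A critical fixed point of $f$ belongs to $E$, and $E$ does not meet $\mathfrak m$ by Step 1.

Lemma 2 therefore applies to $u=x_a$ and $u=y_b$. Put $q=mk$ and increase $a$ and $b$ by $mr$. We obtain $H_1,H_2\in L\langle t\rangle$ with
$$(x_{qn+a},\,y_{qn+b})=(H_1(t_n),H_2(t_n))\qquad(n\ge0).$$

*Step 3: count zeros.* Some translate of the given infinite thin set contains infinitely many multiples of $q$. By (4), there is a nonzero polynomial $P$ over $L$ such that $P(H_1(t_n),H_2(t_n))=0$ for infinitely many $n$. The $t_n$ are distinct, so Strassman's theorem gives $P(H_1,H_2)=0$.

By (4) again, $q\mathbb N$ is thin. Hence so is $\mathbb N$, which is the union of $q$ translates of $q\mathbb N$. ∎

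*Proof of the Theorem.* Single points are allowed in the conclusion (take $k=0$), so we may assume that $C\cap O$ is infinite. Let $Z$ be the Zariski closure of $O$.

By Proposition 3, the projection of $O$ to any two coordinates is not dense. An irreducible subvariety of dimension at least $2$ has two algebraically independent coordinates. Therefore $Z$ is a finite union of irreducible curves and points.

Since $\Phi$ is finite and $\Phi(Z)\subset Z$, it maps each of these curves onto one of them. The infinite set $O$ meets one of the curves, and hence it meets a periodic one. So there are an irreducible curve $W$ and integers $k\ge1$, $\ell\ge0$ with
$$\Phi^\ell(\alpha)\in W=\Phi^k(W).$$

For $0\le j<k$, the set $\{\Phi^{nk+\ell+j}(\alpha):n\ge0\}$ lies on the irreducible curve $\Phi^j(W)$. It is therefore either contained in $C$ or meets $C$ in a finite set. These $k$ sets cover all but finitely many points of $O$, which proves the Theorem. ∎

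## 5. Supplement: complex coefficients

In [2, Theorem 1.4], the Theorem is extended to indecomposable polynomials over $\mathbb C$, using specialization and the Medvedev–Scanlon classification of periodic curves [9]. Our proof used number fields only through Lemma 1. The next lemma therefore gives the Theorem with $\mathbb C$ in place of $\overline{\mathbb Q}$, for every rational function satisfying its hypothesis. In Step 1, one simply takes $K$ finitely generated over $\mathbb Q$.

**Lemma 4.** *Lemma 1 holds for every finitely generated extension $K$ of $\mathbb Q$.*

*Proof.* Shrink $X$ and $Y$ to disjoint infinite sets. Let $s=(s_1,\dots,s_r)$ be a transcendence basis of $K$; by Lemma 1 we may assume $r\ge1$. Put $D=[K:\mathbb Q(s)]$. Choose a nonzero $\delta\in\mathbb Z[s]$ such that all elements of $\Gamma$ are integral over $R=\mathbb Z[s,1/\delta]$. For $u\in K$, let $\chi_u$ be its characteristic polynomial over $\mathbb Q(s)$.

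*Claim: for some $u=1/(x-y)$ with $x\in X$ and $y\in Y$, a coefficient of $\chi_u$ lies outside $R$.*

Let $S$ be the finite set of absolute values of $\mathbb Q(s)$ defined by the total degree and by the prime factors of $\delta$ in $\mathbb Z[s]$. Choose points $\tau_1,\tau_2,\ldots\in\mathbb C^r$ whose coordinates, taken all together, are algebraically independent over $\mathbb Q$. Evaluation at each $\tau_i$ defines a further absolute value. Each of these countably many absolute values has at most $D$ extensions $w$ to $K$.

Start with a sequence of distinct elements of $X$. For each $w$ in turn, if the sequence has a $w$-cluster point in $Y$, pass to a subsequence converging to it. The diagonal subsequence $(x_n)$ has at most one $w$-cluster point in $Y$ for each $w$. For every other $y\in Y$, the sequence $1/(x_n-y)$ is $w$-bounded.

Thus $S$ excludes finitely many $y$, and each $\tau_i$ excludes at most $D$. Among any $D+1$ points of $Y$ not excluded by $S$, one point $y$ survives for infinitely many $i$. Put $u_n=1/(x_n-y)$. The coefficients of the $\chi_{u_n}$ are then bounded at each absolute value in $S$ and at each of infinitely many $\tau_i$.

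Suppose all these coefficients lie in $R$. By the bounds at $S$, multiplying them by a fixed power of $\delta$ gives polynomials in $\mathbb Z[s]$ of bounded degree. The coefficients of such a polynomial are fixed linear combinations of its values at finitely many of our $\tau_i$, because the interpolation determinant is nonzero by algebraic independence. These integer coefficients are therefore bounded. So there are only finitely many $\chi_{u_n}$, although the $u_n$ are distinct. This contradiction proves the claim.

Now let $P/Q\notin R$ be a coefficient of $\chi_u$, with $P,Q\in\mathbb Z[s]$ coprime. Some prime factor $\varpi$ of $Q$ does not divide $\delta P$. By the Nullstellensatz, the nonzero finitely generated ring $\mathbb Z[s,1/(\delta P)]/(\varpi)$ maps onto a finite field. Take a $p$-adic field $L_0$ with this residue field. Since residue classes are uncountable, we can lift the images of the $s_i$ to algebraically independent integers of $L_0$.

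This embeds $\mathbb Q(s)$ in $L_0$ so that the elements of $R$ are integral and $|P/Q|>1$. The monic polynomial $\chi_u$ then has a root of absolute value greater than $1$. Since $\chi_u$ is a power of the minimal polynomial of $u$, the embedding extends to an embedding of $K$ in a finite extension of $L_0$ that sends $u$ to this root. Then $|x-y|<1$. Also $\Gamma\subset\mathfrak o$, because its elements are integral over $R$. ∎
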